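\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}
\newcommand{\cten}{\mathbin{\widehat\otimes}}
\newcommand{\sm}{\mathbin{\#}}
\newcommand{\FF}{\mathfrak F}\newcommand{\mm}{\mathfrak m}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}
\newcommand{\cc}{\mathfrak c}\newcommand{\RR}{\mathcal R}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Tor}{Tor}
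\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Hom}{Hom}
\title{Restricted Lie Algebras and Serre's Question\\ on One-Relator Pro-\(p\) Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We answer the question of Serre and Gildenhuys for complete restricted Lie algebras over \(\F_p\). For an arbitrary single relator, homogeneous or not, either the relation ideal is generated by a \(p\)th power, or the completed enveloping algebra is a domain and the cohomological dimension is at most two. The method also applies to a one-relator pro-\(p\) group \(G=F/(r)\). Let \(K\) be any closed normal subgroup containing \(r\) such that \(F/K\) is residually torsion-free \(p\)-adic analytic. We prove that \(\F_p[[G]]\) is a domain and \(\cd G\le2\), unless the initial form of \(r\) in \(K\) becomes a unit multiple of a \(p\)th power after extension of scalars. This includes relators whose initial form in \(F\) is a \(p\)th power for every choice of weights. We also show that \(\cd G>2\) forces \(r\) to be congruent to a proper power of an aspherical relator \(u\), modulo commutators of conjugates of \(u\). The question for general pro-\(p\) groups is not settled.
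\end{abstract}
\noindent\textbf{Keywords:} one-relator pro-\(p\) groups, restricted Lie algebras, cohomological dimension, zero divisors, initial forms.

\section{Introduction and main results}
Let \(F\) be the free pro-\(p\) group on \(x_1,\ldots,x_d\), let \(1\ne r\in F\), and put \(G=F/(r)\). Serre \cite{serre} asked whether Lyndon's results on discrete one-relator groups \cite{lyndon} extend to \(G\). Gildenhuys \cite{gildenhuys} observed that a relator which is not a \(p\)th power can have the same normal closure as one which is. The corrected question asks whether \(\cd G>2\) forces \((r)=(u^p)\) for some \(u\in F\). Mikhovich \cite{mikhovich} expresses it through the second homotopy group of a completed presentation complex. He also proves rational asphericity from the absence of zero divisors in the completed algebra of a prounipotent group. We develop the corresponding argument in characteristic \(p\), where zero divisors do occur.

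Throughout, \(k=\F_p\). Subgroups, ideals, and spans in profinite objects are closed, and parentheses denote the generated normal subgroup or two-sided ideal. We write \([x,y]=x^{-1}y^{-1}xy\) and \(\Phi(K)=K^p[K,K]\). Longer commutators are left-normed.

The first theorem answers the infinitesimal form of the question. Let
\[
A=k\langle\!\langle X_1,\ldots,X_d\rangle\!\rangle,
\]
and let \(\FF\subset A\) be the closed restricted Lie subalgebra generated by the \(X_i\). This is the free complete restricted Lie algebra. For \(0\ne f\in\FF\), let \(L\) be the quotient of \(\FF\) by the closed restricted ideal generated by \(f\). Its completed restricted enveloping algebra is \(A/(f)\), and \(\cd L\) means the projective dimension of \(k\) over \(A/(f)\).

\begin{theorem}\label{liemain}
For every prime \(p\) and every nonzero \(f\in\FF\), the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
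\item The ideal \((f)\) has no generator of the form \(v^p\) with \(v\in\FF\).
\item The algebra \(A/(f)\) is a domain.
\item \(\cd L\le2\).
\item \(\cd L<\infty\).
\item No nonzero \(v\in L\) satisfies \(v^p=0\).
\end{enumerate}
\end{theorem}
Gildenhuys's correction is needed here too: the element \(X_1^p+[X_1^p,X_2]\) generates \((X_1^p)\). The theorem makes no assumption on the lowest-degree term of \(f\). Thus it covers relators that agree with a \(p\)th power to arbitrarily high order, where arguments with leading terms fail. The proof makes \(f\) central in nilpotent quotients and uses cohomological support varieties to show that the resulting Noetherian algebras are domains.

For groups we apply the same construction with an analytic group of operators. Let \(K\) be a normal subgroup of \(F\) containing \(r\), and put \(Q=F/K\) and \(V=K/\Phi(K)\). If \(I\) is the augmentation ideal of \(k[[K]]\), then
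\[
I^j/I^{j+1}=T_j:=V^{\widehat\otimes j},\qquad D_j(K)=K\cap(1+I^j),
\]
and \(Q\) acts diagonally on \(T_j\). The \emph{degree} of \(r\) in \(K\) is the largest \(n\) with \(r\in D_n(K)\). Its \emph{initial form} is the class \(\rho\in T_n\) of \(r-1\). This class lies in the degree-\(n\) part \(\FF_n(V)\) of the restricted Lie algebra generated by \(V\) \cite{lazard}.

For a field \(\Omega\supseteq k\) and a profinite \(k\)-space \(W=\varprojlim W_i\), with each \(W_i\) finite, set \(W_\Omega=\varprojlim(W_i\otimes\Omega)\). We call \(\rho\) a \emph{geometric \(p\)th power} if \(p\mid n\) and, for some \(\Omega\),
\begin{equation}\label{geometric}
\mu\rho=v^p\quad\text{with }\mu\in\Omega[[Q]]^\times,\quad v\in\FF_{n/p}(V)_\Omega.
\end{equation}
The unit \(\mu\) accounts for the freedom to change the normal generator of \((r)\).

\begin{theorem}\label{groupmain}
Suppose that \(r\in K\) and that \(F/K\) is residually torsion-free \(p\)-adic analytic. If the initial form of \(r\) in \(K\) is not a geometric \(p\)th power, then \(k[[G]]\) is a domain, the module \((r)/\Phi((r))\) is free on the class of \(r\), and
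\[
\cd G\le2.
\]
\end{theorem}
The quotient \(F/K\) may be trivial, torsion-free nilpotent, or free pro-\(p\), for example. The initial form may mix \(p\)th powers with commutators, and \(p=2\) is allowed. When \(r\) is a discrete word, the conclusion implies that the \(p\)-completion of its presentation complex is aspherical \cite[Proposition~2.1 and Theorem~1.2]{mikhovich}.

\begin{corollary}\label{necessary}
Suppose that \(\cd G>2\). Then \(p\) divides the degree of \(r\) in every subgroup \(K\) allowed in Theorem~\ref{groupmain}. If \(n\) is the degree of \(r\) in \(F\), then \(r\equiv u^p\pmod{D_{n+1}(F)}\) for some \(u\in F\).
\end{corollary}

The last theorem holds for every relator.
\begin{theorem}\label{rootmain}
Among the normal subgroups \(K\ni r\) for which \(k[[F/K]]\) is a domain, there is a minimal one. For any such minimal \(K\), there are \(u\in K\) and a power \(q\ge1\) of \(p\) such that
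\[
K=(u),\qquad \cd F/(u)\le2,\qquad r\equiv u^q\pmod{[K,K]}.
\]
Moreover, \(q=1\) if and only if \(k[[G]]\) is a domain. In particular, \(\cd G>2\) implies \(q>1\).
\end{theorem}

The use of initial forms for this problem is due to Labute \cite{labute}; see \cite{genesis} for its history. Using Anick's strongly free sequences \cite{anick}, G\"artner \cite{gaertner} proved the divisibility in Corollary~\ref{necessary} for \(K=F\), and the congruence when \(n=p\). For \(K=F\) the graded algebra has a single homogeneous relation, a situation also studied in the associative theory of Dicks \cite{dicks}. For nontrivial \(Q\) it has infinitely many. Romanovskii \cite{romanovskii} used soluble quotients \(F/K\) with \(r\notin\Phi(K)\), which is the degree-one condition. A family of relators arbitrarily close to \(p\)th powers was treated in \cite{gik}. Theorem~\ref{rootmain} develops Romanovskii's approach and is an analogue of Linton's theorem on the rational derived series of a discrete one-relator group \cite{linton}. A criterion of a different kind, for discrete groups that are virtually residually \(p\), appears in \cite[Section~5]{jks}.

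We do not answer Serre's question for all pro-\(p\) groups. A typical relator beyond Theorem~\ref{groupmain} is \(x^qc\), where \(x\) is a free generator, \(q>1\) is a power of \(p\), and \(c\) is a product of commutators of length greater than \(q\) in conjugates of \(x\). Theorem~\ref{liemain} does cover the Lie analogues of these relators. Its proof uses the fact that a bracket with a \(p\)th power is an ordinary Lie element, and we have no substitute for this fact in a group.

\section{Completed algebras without zero divisors}\label{domains}
\subsection{Relation modules and filtrations}
Completed tensor products of profinite \(k\)-spaces are exact, and closed subspaces have closed complements. The functor \(W\mapsto W_\Omega=\Hom_k(W^\vee,\Omega)\) is exact and commutes with inverse limits. Here \(W^\vee\) is the continuous dual.

For a normal subgroup \(K\) of \(F\), with quotient \(Q\), the Fox derivatives give an exact sequence of left modules
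\begin{equation}\label{magnus}
0\longrightarrow K/\Phi(K)\longrightarrow k[[Q]]^d\longrightarrow k[[Q]]\longrightarrow k\longrightarrow0;
\end{equation}
see \cite[Section~5]{brumer}. The action on the first term is induced by \(w\mapsto gwg^{-1}\).

\begin{lemma}\label{domaincd}
If \(k[[G]]\) is a domain, then \((r)/\Phi((r))\) is free on the class of \(r\), and \(\cd G\le2\).
\end{lemma}
\begin{proof}
By \eqref{magnus}, this module is a nonzero cyclic submodule of \(k[[G]]^d\). It is therefore free, and \eqref{magnus} is a free resolution.
\end{proof}

If \(Q\) acts on a profinite algebra \(B\), write \(B\sm k[[Q]]\) for \(B\cten k[[Q]]\) with the product
\[
(b\otimes g)(b'\otimes g')=b\,g(b')\otimes gg'.
\]
For graded \(B\), the completion is taken in each degree. Now let \(1\to N\to E\to Q\to1\) be an extension of pro-\(p\) groups. Filter \(k[[N]]\) and \(k[[E]]\) by the ideals generated by the powers of the augmentation ideal of \(N\). These filtrations are separated, and
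\begin{equation}\label{graded}
\gr k[[E]]\cong(\gr k[[N]])\sm k[[Q]].
\end{equation}
Indeed, a continuous section of \(E\to Q\) identifies \(k[[E]]\) with \(k[[N]]\cten k[[Q]]\). Its factor set is congruent to \(1\) modulo the augmentation ideal, and \(N\) acts trivially on \(\gr k[[N]]\).

\subsection{A rank argument}
The following argument is familiar from the theory of Iwasawa algebras; compare \cite{neumann,ardakovbrown}.

\begin{lemma}\label{rank}
Let \(\mathcal S\) be a local ring that is free of finite rank as a right module over a Noetherian domain \(D\subseteq\mathcal S\). Suppose that its residue field \(\kappa\) has a finite resolution by finitely generated free left \(\mathcal S\)-modules. Then \(\mathcal S\) is a domain.
\end{lemma}
\begin{proof}
The ring \(\mathcal S\) is right Noetherian. For a finitely generated right module \(E\), the groups \(\Tor_j^{\mathcal S}(E,\kappa)\) vanish for large \(j\), so the minimal free resolution of \(E\) is finite. Rank over the Ore domain \(D\) is additive. Hence the rank of \(E\) is divisible by the rank \(m\) of \(\mathcal S\).

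If \(a\ne0\), then \(a\mathcal S\) has positive rank, which must equal \(m\). The right annihilator of \(a\) therefore has rank zero. It is torsion-free over \(D\), so it is zero.
\end{proof}

Let \(Q\) be a torsion-free \(p\)-adic analytic pro-\(p\) group. It has arbitrarily small open normal uniform subgroups \(Q_0\), and \(\gr k[[Q_0]]\) is a polynomial ring in finitely many variables \cite[Chapters~4 and~7]{ddms}. Thus \(\Omega[[Q_0]]\) is a Noetherian domain for every field \(\Omega\supseteq k\). Also, \(\cd Q<\infty\) by the theorems of Lazard and Serre \cite{lazard,serrecd}. It follows that \(k[[Q]]\) is Noetherian and that \(k\) has a finite resolution by finitely generated free \(k[[Q]]\)-modules. Extending scalars and applying Lemma~\ref{rank}, we recover the fact that \(\Omega[[Q]]\) is a domain.

\subsection{Central relations in a nilpotent algebra}
Let \(M\) be a finite-dimensional nilpotent ordinary Lie algebra over \(k\), with a basis \(e_1,\ldots,e_s\) adapted to its lower central series. Let \(\widehat U(M)\) be the augmentation completion of its enveloping algebra. The ordered monomials in the \(e_i\) form a topological basis. Define
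\[
M^\sharp=\Bigl\{\sum_{i=1}^s\sum_{j\ge0}a_{ij}e_i^{p^j}\ :\ a_{ij}\in k\Bigr\}\subset\widehat U(M).
\]
The identity \(\operatorname{ad}(e^p)=(\operatorname{ad}e)^p\) shows that \([M^\sharp,M^\sharp]\subseteq M\) and that \(e_i^{p^j}\) is central for large \(j\). Jacobson's formula for the \(p\)th power of a sum then gives
\begin{equation}\label{jacobson}
\Bigl(\sum a_{ij}e_i^{p^j}\Bigr)^p\equiv\sum a_{ij}^p\,e_i^{p^{j+1}}\pmod{M\otimes\Omega}
\qquad(a_{ij}\in\Omega).
\end{equation}
Thus \(M^\sharp\) is the closed restricted Lie algebra generated by \(M\). Formula \eqref{jacobson} has three consequences for \(v\in M^\sharp_\Omega\). If \(v^p=0\), then \(v=0\). If \(v^p\in M^\sharp\), then \(v\in M^\sharp\). If \(M\) is graded with a homogeneous basis and \(v^p\) is homogeneous, then so is \(v\).

We use the following result of Friedlander--Parshall and Jantzen \cite{fp,jantzen}; see also \cite{sfb}. For a finite-dimensional restricted Lie algebra \(\h\) over \(k\), with restricted enveloping algebra \(u(\h)\), there is a natural homomorphism
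\[
\Sym(\h^*)\longrightarrow H^*(\h):=\Ext^*_{u(\h)}(k,k)
\]
sending \(\h^*\) to degree two. It makes \(H^*(\h)\) a finitely generated module. The zero set of its kernel over \(\bar k\) is \(\{v\in\h\otimes\bar k:v^p=0\}\). The usual Frobenius twist is immaterial over the prime field.

\begin{proposition}\label{central}
Let \(Z\subset M^\sharp\) be a finite-dimensional central subspace. Suppose that no nonzero element of \(Z\otimes\bar k\) is a \(p\)th power in \(M^\sharp_{\bar k}\), and put \(S=\widehat U(M)/(Z)\). Let a torsion-free \(p\)-adic analytic pro-\(p\) group \(Q\) act continuously on \(M\) by automorphisms preserving \(Z\). Then \(S\sm k[[Q]]\) is a domain.
\end{proposition}
\begin{proof}
The \(p\)th power map \(\varphi\) makes the centre of \(M^\sharp\) a module over \(k[[\varphi]]\). Put \(\g=M^\sharp/k[[\varphi]]Z\). We first check that
\begin{equation}\label{torsionfree}
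v\in\g_{\bar k},\quad v^p=0\quad\Longrightarrow\quad v=0.
\end{equation}
For a lift \(\tilde v\) of \(v\), perfectness of \(\bar k\) gives
\[
\tilde v^p=z_0+z_1^p+z_2^{p^2}+\cdots,\qquad z_j\in Z\otimes\bar k.
\]
The element \(w=z_1+z_2^p+\cdots\) is central, so \((\tilde v-w)^p=z_0\). The hypothesis gives \(z_0=0\), and then \(\tilde v=w\). This proves \eqref{torsionfree}.

Choose \(e\) such that every \(e_i^{p^e}\) is central. Let \(\cc\subseteq\g\) be the \(k[[\varphi]]\)-module generated by their images. It is a central restricted ideal of finite codimension. By \eqref{torsionfree}, it is a free \(k[[\varphi]]\)-module, say on \(y_1,\ldots,y_t\). Put
\[
\h=\g/\cc,\qquad\h'=\g/\varphi\cc.
\]
We have \(S=\varprojlim_j u(\g/\varphi^j\cc)\). By the restricted PBW theorem, \(S\) is free of finite rank over the central subring \(S_0=k[[y_1,\ldots,y_t]]\), and \(S/(y_1,\ldots,y_t)=u(\h)\). In particular, \(S\) is Noetherian and local.

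The change-of-rings spectral sequence
\[
H^a(\h)\otimes\Ext^b_{S_0}(k,k)\Longrightarrow\Ext_S^{a+b}(k,k)
\]
has finitely many rows and is a spectral sequence of \(H^*(\h)\)-modules. Hence \(\Ext^*_S(k,k)\) is finitely generated over \(\Sym(\h^*)\). This action factors through \(H^*(\h')\).

Suppose that \(v\in\g_{\bar k}\) has zero \(p\)th power in \(\h'\otimes\bar k\). Then \(v^p=c^p\) for some \(c\in\cc_{\bar k}\), so \(v=c\) by \eqref{torsionfree}. Thus every element of \(\h^*\) vanishes on \(\{v\in\h'\otimes\bar k:v^p=0\}\). By the quoted result, its image in \(H^*(\h')\) is nilpotent. It follows that \(\Ext^*_S(k,k)\) is finite-dimensional. The minimal free resolution of \(k\) over \(S\) is therefore finite.

Now put \(\mathcal S=S\sm k[[Q]]\). This ring is local because \(Q\) is pro-\(p\). As a right \(S\)-module it is \(k[[Q]]\cten S\). Inducing the resolution just obtained thus gives a finite free \(\mathcal S\)-resolution of \(\mathcal S\otimes_Sk=k[[Q]]\). Since \(k\) has a finite free resolution over \(k[[Q]]\), it has one over \(\mathcal S\). All these free modules are finitely generated.

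Finally, choose an open normal uniform subgroup \(Q_0\) acting trivially on \(M\). Then \(\mathcal S\) is free of finite rank over
\[
D=S_0\cten k[[Q_0]]\cong k[[\Z_p^t\times Q_0]],
\]
which is a Noetherian domain. Lemma~\ref{rank} applies.
\end{proof}

\subsection{One-relator restricted Lie algebras}
\begin{proof}[Proof of Theorem~\ref{liemain}]
Let \(\mm\) be the augmentation ideal of \(A\), and let \(\mathfrak L\subset\FF\) be the closed ordinary Lie algebra generated by the \(X_i\). We have \([\FF,\FF]\subseteq\mathfrak L\). In particular, every \([f,X_i]\) belongs to \(\mathfrak L\).

Assume (i). For \(c\ge1\), let \(M_c\) be the quotient of \(\mathfrak L\) by the ideal generated by the \([f,X_i]\) and all terms of degree greater than \(c\). The surjection \(A\to\widehat U(M_c)\) maps \(\FF\) onto \(M_c^\sharp\), and the image \(f_c\) of \(f\) is central. Its kernel \(J_c\) satisfies
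\begin{equation}\label{kernels}
J_c\subseteq\mm(f)+(f)\mm+\mm^{c+1}.
\end{equation}

The sets \(\{v\in\FF:f-v^p\in J_c\}\) are compact and decrease with \(c\). If all were nonempty, some \(v\) would lie in their intersection. Then \(f-v^p\in\mm(f)+(f)\mm\), so
\[
(f)=(v^p)+\mm(f)+(f)\mm.
\]
Iteration and completeness give \((f)=(v^p)\), contrary to (i).

Hence, for all large \(c\), the element \(f_c\) is not a \(p\)th power in \(M_c^\sharp\). By \eqref{jacobson} and perfectness of \(\bar k\), no nonzero scalar multiple of it is a \(p\)th power over \(\bar k\). Proposition~\ref{central}, with \(Z=kf_c\) and \(Q=1\), shows that \(\widehat U(M_c)/(f_c)\) is a domain. By \eqref{kernels}, any two nonzero elements of \(A/(f)\) remain nonzero in one of these quotients. This proves (ii).

Assume (ii), and put \(B=A/(f)\). Decomposition by the last letter gives an exact sequence
\[
0\longrightarrow(f)/(f)\mm\longrightarrow B^d\longrightarrow B\longrightarrow k\longrightarrow0.
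\]
The first module is nonzero and is generated by \(f\). It is therefore free, which proves (iii). Clearly (iii) implies (iv).

If \(0\ne v\in L\) and \(v^p=0\), the restricted PBW theorem makes \(B\) a free profinite module over \(k[v]/(v^p)\). The trivial module has infinite projective dimension over this subalgebra. Thus (iv) implies (v).

Finally, if \((f)=(v^p)\), then \(v\ne0\), and comparison of lowest degrees gives \(v\notin(f)\). The image of \(v\) in \(L\) contradicts (v). Hence (v) implies (i).
\end{proof}

\section{Initial forms over an analytic quotient}\label{initial}
Retain the notation \(K,Q,V,T_j,n,\rho\) of the introduction, and suppose that \(\rho\) is not a geometric \(p\)th power. Until the proof of Theorem~\ref{groupmain}, assume that \(Q\) itself is torsion-free \(p\)-adic analytic. Set
\[
\Lambda=k[[Q]],\qquad T=\bigoplus_{j\ge0}T_j,\qquad
\RR=\Lambda\rho\subseteq T_n,\qquad B=T/(\RR).
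\]
We regard \(V\) as a submodule of \(\Lambda^d\) through \eqref{magnus}.

\subsection{Powers in finite quotients}
Write \(Q=\varprojlim_iP_i\) for a tower of finite quotients. Let \(V_i\) be the image of \(V\) in \(k[P_i]^d\), let \(\rho_i\in V_i^{\otimes n}\) be the image of \(\rho\), and put \(\RR_i=k[P_i]\rho_i\). To apply Proposition~\ref{central}, we must exclude \(p\)th powers from the whole module \(\RR_i\otimes\bar k\), including its nongenerators.

\begin{lemma}\label{nopowers}
For all sufficiently large \(i\), no nonzero element of \(\RR_i\otimes\bar k\) is the \(p\)th power of a homogeneous element of the free restricted Lie algebra on \(V_i\otimes\bar k\).
\end{lemma}
\begin{proof}
We may assume that \(p\mid n\). Suppose that, for infinitely many \(i\),
\begin{equation}\label{finitepowers}
\lambda_i\rho_i=v_i^p\ne0,\qquad
\lambda_i\in\bar k[P_i],\quad v_i\in\FF_{n/p}(V_i)\otimes\bar k.
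\end{equation}

We first show that the \(v_i\) are detected at one fixed level. Let \(\epsilon_1,\ldots,\epsilon_d\) be the standard basis of \(\Lambda^d\). The change of coordinates
\begin{equation}\label{untwist}
w\otimes g\epsilon_l\longmapsto g\otimes(g^{-1}w\otimes\epsilon_l)
\end{equation}
identifies the diagonal module \((\Lambda^d)^{\widehat\otimes n}\) with \(\Lambda\cten Y\), where
\[
Y=(\Lambda^d)^{\widehat\otimes(n-1)}\otimes k^d
\]
and \(\Lambda\) now acts on the first factor only. For \(j\le i\), the same formula identifies
\[
Y_{j,i}=(k[P_j]^d)^{\otimes(n-1)}\otimes k[P_i]^d
\]
with \(k[P_i]\otimes Y_j\), where \(Y_j=(k[P_j]^d)^{\otimes(n-1)}\otimes k^d\).

Let \(\mathfrak a_j\) be the right ideal of \(\Lambda\) generated by the coordinates of the image of \(\rho\) in \(\Lambda\otimes Y_j\). These ideals increase with \(j\). Since \(\Lambda\) is Noetherian, they are constant from some index \(j_0\) on. An element \(\lambda\in\bar k[P_i]\) annihilates the image of \(\rho\) in \(Y_{j,i}\otimes\bar k\) exactly when it annihilates the image of \(\mathfrak a_j\) in \(\bar k[P_i]\). This condition is independent of \(j\) for \(j_0\le j\le i\).

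Taking \(j=i\) and \(j=j_0\), we see that the tensor \eqref{finitepowers} has nonzero image in \(Y_{j_0,i}\otimes\bar k\) whenever \(i\ge j_0\). Its first factor \(v_i\) occupies only \(n/p\le n-1\) tensor positions. Hence \(v_i\) has nonzero image at level \(j_0\).

Choose a nonprincipal ultrafilter on the indices occurring in \eqref{finitepowers}, and let \(\Omega\) be the corresponding ultrapower of \(\bar k\). At each fixed level, the images of \(\lambda_i\) and \(v_i\) lie in fixed finite-dimensional spaces. Their coordinates define compatible elements over \(\Omega\). We obtain
\[
\lambda\rho=v^p,\qquad\lambda\in\Omega[[Q]],\quad v\in\FF_{n/p}(V)_\Omega,
\]
and \(v\ne0\) because its image at level \(j_0\) is nonzero.

It remains to prove that \(\lambda\) is a unit. Put
\[
E=\bigl((\Lambda^d)^{\widehat\otimes(n/p)}\bigr)_\Omega,\qquad
E'=\bigl((\Lambda^d)^{\widehat\otimes(n-n/p)}\bigr)_\Omega.
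\]
By \eqref{untwist}, both are products of copies of \(\Omega[[Q]]\). Choose coordinate maps \(\alpha:E\to\Omega[[Q]]\) and \(\alpha':E'\to\Omega[[Q]]\) with \(\alpha(v)\ne0\) and \(\alpha'(v^{p-1})\ne0\). Let \(*\) be the anti-automorphism induced by \(g\mapsto g^{-1}\). The continuous linear map
\[
E\cten_\Omega E'\longrightarrow\Omega[[Q]],\qquad
w\otimes w'\longmapsto\alpha(w)^*\alpha'(w')
\]
is invariant under the diagonal action of \(Q\). It would therefore vanish on \(\lambda\rho\) if \(\lambda\) had augmentation zero. Its value on \(v^p=v\otimes v^{p-1}\) is nonzero, since \(\Omega[[Q]]\) is a domain. Thus \(\lambda\) is a unit, and \(\rho\) satisfies \eqref{geometric}. This is a contradiction.
\end{proof}

\subsection{The graded algebra}
\begin{proposition}\label{gradeddomain}
The algebra \(\mathcal A=B\sm\Lambda\) is a domain. The map \(\lambda\mapsto\lambda\rho\) is an isomorphism \(\Lambda\to\RR\), and the last-letter map
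\begin{equation}\label{lastletter}
\delta:B\cten\RR\longrightarrow B\cten V,\qquad
b\otimes\sum w\otimes v\longmapsto\sum bw\otimes v,
\end{equation}
is injective.
\end{proposition}
\begin{proof}
Take \(i\) large enough for Lemma~\ref{nopowers}, and take \(c\ge n\). The brackets \([\RR_i,V_i]\) are ordinary Lie elements. Let \(M_{i,c}\) be the quotient of the free nilpotent Lie algebra of class \(c\) on \(V_i\) by the ideal they generate. All its defining relations have degree greater than \(n\). Hence \(M_{i,c}^\sharp\) agrees with the free restricted Lie algebra on \(V_i\) in degrees at most \(n\).

The subspace \(\RR_i\subset M_{i,c}^\sharp\) is central and \(Q\)-invariant. By \eqref{jacobson}, a \(p\)th root of an element of \(\RR_i\otimes\bar k\) must be homogeneous. Lemma~\ref{nopowers} thus verifies the hypothesis of Proposition~\ref{central}. We conclude that \(S_{i,c}\sm\Lambda\) is a domain, where
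\[
S_{i,c}=\widehat U(M_{i,c})/(\RR_i).
\]
In degrees at most \(c\), this last algebra agrees with \(T(V_i)/(\RR_i)\), where \(T(V_i)\) is the tensor algebra. Moreover,
\[
B_j=\varprojlim_i\bigl(T(V_i)/(\RR_i)\bigr)_j.
\]
Any two nonzero homogeneous elements of \(\mathcal A\) therefore have nonzero images in some \(S_{i,c}\sm\Lambda\). Their product is nonzero, so \(\mathcal A\) is a domain.

Since \(B_{n-1}=T_{n-1}\), the tensor \(\rho\) is a nonzero element of
\[
B\cten V\subseteq B\cten\Lambda^d=\mathcal A^d.
\]
Under this identification, left multiplication by \(Q\) is the diagonal action. Consequently the composite of \(\delta\) with the surjection
\[
\mathcal A\longrightarrow B\cten\RR,\qquad b\otimes\lambda\longmapsto b\otimes\lambda\rho,
\]
is right multiplication by the nonzero row \(\rho\). The composite is injective, which proves both remaining assertions.
\end{proof}

\subsection{Passage to the group}
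The next lemma is the lifting argument for strongly free relations \cite{anick,labute,gaertner}, written for a profinite space of relations.

\begin{lemma}\label{lifting}
For \(N=K/(r)\), the natural map \(B\to\gr k[[N]]\) is a \(Q\)-equivariant isomorphism.
\end{lemma}
\begin{proof}
Choose a closed complement \(C_j\) to \((\RR)_j\) in \(T_j\), and put \(C=\bigoplus_jC_j\). Terms of negative degree are zero. We have
\[
(\RR)_j=(\RR)_{j-1}V+T_{j-n}\RR=(\RR)_{j-1}V+C_{j-n}\RR.
\]
Injectivity of \eqref{lastletter} says that \(C_{j-n}\cten\RR\) injects into \(T_j/(\RR)_{j-1}V\). Thus the last sum is direct. Induction on \(j\) shows that multiplication gives an isomorphism
\begin{equation}\label{decomposition}
C\oplus(C\cten\RR\cten T)\xrightarrow{\ \cong\ }T,
\end{equation}
whose second summand maps onto \((\RR)\).

A choice of free basis of \(K\) identifies \(k[[K]]\) with \(\widehat T=\prod_jT_j\). Put \(\widehat C=\prod_jC_j\). Choose a continuous section \(s:Q\to F\). The map
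\[
g\longmapsto s(g)(r-1)s(g)^{-1}
\]
extends to a continuous linear map \(\Lambda\to I^n\). Using \(\Lambda\cong\RR\), regard it as a map \(\sigma:\RR\to I^n\). Then \(\sigma(z)\equiv z\pmod{I^{n+1}}\). Since \(F=Ks(Q)\), the ideal generated by \(\sigma(\RR)\) is the kernel \(J\) of \(k[[K]]\to k[[N]]\).

The continuous filtered map
\[
\widehat C\oplus(\widehat C\cten\RR\cten\widehat T)\longrightarrow\widehat T,\qquad
(c,\,c'\otimes z\otimes a)\longmapsto c+c'\sigma(z)a,
\]
induces \eqref{decomposition} on graded spaces. By completeness it is a filtered isomorphism. The image \(H\) of its second summand is thus a closed right ideal with
\[
H\subseteq J,\qquad\widehat T=\widehat C\oplus H,\qquad\gr H=(\RR).
\]
But
\[
\widehat T\sigma(\RR)\widehat T\subseteq\widehat C\sigma(\RR)\widehat T+H\sigma(\RR)\widehat T\subseteq H.
\]
Hence \(H=J\) and \(\gr k[[N]]=T/(\RR)\). The isomorphism is induced by \(K\to N\), so it is equivariant.
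\end{proof}

\begin{proof}[Proof of Theorem~\ref{groupmain}]
If \(Q\) is torsion-free analytic, Lemma~\ref{lifting} and \eqref{graded} identify \(\gr k[[G]]\) with the domain \(\mathcal A\). The filtration is separated, so \(k[[G]]\) is a domain. Lemma~\ref{domaincd} gives the other conclusions.

In general, write \(K=\bigcap_iK_i\) for a descending sequence of normal subgroups with torsion-free analytic quotients \(Q_i=F/K_i\). Put \(V^{(i)}=K_i/\Phi(K_i)\). Then
\[
V=\varprojlim_iV^{(i)},\qquad\FF_j(V)=\varprojlim_i\FF_j(V^{(i)}).
\]
For large \(i\), the image \(\rho^{(i)}\) of \(\rho\) in \(\FF_n(V^{(i)})\) is nonzero, and so is the initial form of \(r\) in \(K_i\).

Suppose that all these forms were geometric \(p\)th powers, say \(\mu_i\rho^{(i)}=v_i^p\) over fields \(\Omega_i\). Take a nonprincipal ultraproduct \(\Omega\) of the \(\Omega_i\). Passing to coordinates in each finite quotient, as in Lemma~\ref{nopowers}, gives \(\mu\rho=v^p\) over \(\Omega\). Every \(\mu_i\) has nonzero augmentation, so \(\mu\) is a unit. This contradicts the hypothesis. The analytic case therefore applies to some \(K_i\).
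\end{proof}

\begin{proof}[Proof of Corollary~\ref{necessary}]
By Theorem~\ref{groupmain}, every initial form in question is a geometric \(p\)th power. This gives the divisibility.

For \(K=F\), the unit in \eqref{geometric} is a scalar. After enlarging \(\Omega\), we can absorb it into \(v\). Formula \eqref{jacobson}, for the free nilpotent Lie algebra of class \(n\), shows that \(v\) is then defined over \(k\). Thus \(v\) is the initial form of some \(u\in D_{n/p}(F)\), and \(r\equiv u^p\pmod{D_{n+1}(F)}\).
\end{proof}

\section{Roots, powers, and examples}\label{roots}
\subsection{The root of a relator}
\begin{lemma}\label{abelianextension}
Let \(W\) be a torsion-free abelian normal subgroup of a finitely generated pro-\(p\) group \(E\). If \(k[[E/W]]\) is a domain, then so is \(k[[E]]\).
\end{lemma}
\begin{proof}
Put \(\Lambda=k[[E/W]]\). The group \(W\) is a product of copies of \(\Z_p\), so \(\gr k[[W]]\) is the degreewise completed symmetric algebra on \(W/pW\). By \eqref{graded}, it suffices to show that \(\Sym(W')\sm\Lambda\) is a domain for every finite quotient module \(W'\) of \(W/pW\).

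Choose a basis \(y_1,\ldots,y_s\) of \(W'\) such that every \((g-1)y_l\) lies in the span of \(y_{l+1},\ldots,y_s\). Order monomials lexicographically, with \(y_1>\cdots>y_s\). Each \(g\) fixes each monomial modulo smaller ones of the same degree. Hence, for monomials \(m,m'\) and \(\lambda,\lambda'\in\Lambda\),
\[
(m\otimes\lambda)(m'\otimes\lambda')=mm'\otimes\lambda\lambda'+\text{terms with smaller monomials}.
\]
Leading coefficients multiply, and \(\Lambda\) is a domain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rootmain}]
The family of subgroups in the statement contains \(F\). It is closed under intersections of chains, since an inverse limit of domains is a domain. Zorn's lemma gives a minimal member \(K\). Put \(Q=F/K\).

The group \(K\) is nontrivial and free pro-\(p\), so \(K_{\rm ab}\) is nonzero and torsion-free. By Lemma~\ref{abelianextension}, \(k[[F/[K,K]]]\) is a domain. Minimality gives \(r\notin[K,K]\). We can therefore write
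\[
[r]=q[u]\quad\text{in }K_{\rm ab},\qquad u\notin\Phi(K),
\]
where \(q\) is a power of \(p\).

By \eqref{magnus}, the map \(\Z_p[[Q]]\to K_{\rm ab}\), \(\lambda\mapsto\lambda[u]\), is injective modulo \(p\). Its cokernel \(W\) is consequently torsion-free. Indeed, if \(pw=\lambda[u]\), then \(\lambda=p\lambda'\), and so \(w=\lambda'[u]\).

Now \(K'=(u)[K,K]\) contains \(r\), and \(K/K'=W\). Lemma~\ref{abelianextension} and minimality give \(K'=K\). Since \([K,K]\subseteq\Phi(K)\), it follows that \(K=(u)\). Lemma~\ref{domaincd} gives \(\cd F/(u)\le2\).

If \(q=1\), we may take \(u=r\), and then \(G=Q\). Conversely, if \(k[[G]]\) is a domain, minimality gives \(K=(r)\). In that case \(r\notin\Phi(K)\), so \(q=1\). The last assertion follows from Lemma~\ref{domaincd}.
\end{proof}

\subsection{The identity theorem for powers}
The absence of zero divisors also gives the torsion case of Lyndon's theorem for powers of all the relators in Theorem~\ref{groupmain}.

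\begin{proposition}\label{powers}
Let \(1\ne u\in F\), and suppose that \(k[[F/(u)]]\) is a domain. Let \(q>1\) be a power of \(p\), and put \(R=(u^q)\) and \(H=F/R\). Then \(u\) generates a subgroup \(C\) of order \(q\) in \(H\), and
\[
R/\Phi(R)\cong k[[H/C]].
\]
Consequently \(H^j(H,E)\cong H^j(C,E)\) for \(j\ge3\) and every discrete \(k[[H]]\)-module \(E\).
\end{proposition}
\begin{proof}
Put \(K=(u)\) and \(\Lambda=k[[F/K]]\). The image of \(R\) in \(K_{\rm ab}\) is \(qK_{\rm ab}\), and \(u\notin\Phi(K)\). Thus \(u\) has order exactly \(q\) in \(H\).

The Fox row \(Du\in k[[H]]^d\) has nonzero image in \(\Lambda^d\). Apply \eqref{graded} to \(N=K/R\). In each degree, right multiplication by \(Du\) is the tensor product of an identity map with an injection \(\Lambda\to\Lambda^d\). It is therefore injective on \(k[[H]]\). Since \(D(u^q)=(u-1)^{q-1}Du\), sequence \eqref{magnus} gives
\[
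R/\Phi(R)\cong k[[H]](u-1)^{q-1}\cong k[[H/C]].
\]
Dimension shifting, Shapiro's lemma, and the periodicity of the cohomology of \(C\) give the last assertion.
\end{proof}

\subsection{A family of relators close to a power}
Let \(F\) be free on \(x,y\), and put \(K=(x)\). In the following family, the \(p\)th power and the commutator have the same degree in \(K\).

\begin{proposition}\label{family}
For \(0\ne m\in\Z_p\) and \(s\in D_{p+1}(K)\), put
\[
r_{m,s}=x^p\,[\,y^mxy^{-m},\underbrace{x,\ldots,x}_{p-1}\,]\,s,\qquad G_{m,s}=F/(r_{m,s}).
\]
Then \(k[[G_{m,s}]]\) is a domain and \(\cd G_{m,s}=2\).
\end{proposition}
\begin{proof}
Here \(Q\cong\Z_p\) is generated by the image \(t\) of \(y\), and \(V\) is free over \(k[[t-1]]\) on the class \(\xi\) of \(x\). Thus \(T_p=k[[t_1-1,\ldots,t_p-1]]\), with \(t\) acting by \(t_1\cdots t_p\). In characteristic \(p\),
\[
[\eta,\underbrace{\xi,\ldots,\xi}_{p-1}]=\sum_{i=0}^{p-1}\xi^i\eta\,\xi^{p-1-i}.
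\]
The initial form of \(r_{m,s}\) in \(K\) is therefore
\[
\rho=1+t_1^m+\cdots+t_p^m.
\]
If it were a geometric \(p\)th power, we would have
\[
\mu(t_1\cdots t_p)\,\rho(t_1,\ldots,t_p)=v(t_1)\cdots v(t_p).
\]
The series \(v\) is a unit because \(\rho(1,\ldots,1)=1\). Hence
\[
\psi(a,b):=\frac{a^m+b^m-1}{a^mb^m}
=\frac{\rho(a,b,1,\ldots,1)}{\rho(ab,1,\ldots,1)}
=\frac{v(a)v(b)}{v(ab)v(1)}.
\]
The last expression satisfies \(\psi(a,b)\psi(ab,c)=\psi(b,c)\psi(a,bc)\). With \(\alpha=a^m\), \(\beta=b^m\), and \(\gamma=c^m\), this becomes
\[
\gamma(\alpha+\beta-1)(\alpha\beta+\gamma-1)
=\alpha(\beta+\gamma-1)(\alpha+\beta\gamma-1).
\]
The series \(\alpha,\beta,\gamma\) are nonconstant and involve separate variables, so they are algebraically independent. The two polynomials differ at \(\alpha=0\), a contradiction.

Theorem~\ref{groupmain} now applies. The group is not free, since \(1\ne r_{m,s}\in\Phi(F)\).
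\end{proof}

\begin{remark}
The relators \(r_{m,1}\) converge to \(x^p\) as \(m\to0\). In any weighted Zassenhaus filtration of \(F\), the elements \(y^mxy^{-m}\) and \(x\) have the same initial form. Hence the initial form of \(r_{m,s}\) is always that of \(x^p\), and the criteria of \cite{gaertner} do not apply. The group \(K/(r_{m,1})\) has abelianization of exponent \(p\), so it dies in every poly-\(\Z_p\) quotient of \(G_{m,1}\). Thus \(r_{m,1}\) does not have degree one in the kernel of any such quotient of \(F\). The graded algebra \(B\) in this example is a domain even though its defining relations are not ordinary Lie elements.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem{anick} D.~J.~Anick. Non-commutative graded algebras and their Hilbert series. \emph{Journal of Algebra} 78 (1982), 120--140.
\bibitem{ardakovbrown} K.~Ardakov, K.~A.~Brown. Primeness, semiprimeness and localisation in Iwasawa algebras. \emph{Transactions of the American Mathematical Society} 359 (2007), 1499--1515.
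\bibitem{brumer} A.~Brumer. Pseudocompact algebras, profinite groups and class formations. \emph{Journal of Algebra} 4 (1966), 442--470.
\bibitem{dicks} W.~Dicks. On the cohomology of one-relator associative algebras. \emph{Journal of Algebra} 97 (1985), 79--100.
\bibitem{ddms} J.~D.~Dixon, M.~P.~F.~du~Sautoy, A.~Mann, D.~Segal. \emph{Analytic Pro-\(p\) Groups}. Second edition. Cambridge University Press, 1999.
\bibitem{fp} E.~M.~Friedlander, B.~J.~Parshall. Support varieties for restricted Lie algebras. \emph{Inventiones Mathematicae} 86 (1986), 553--562.
\bibitem{gaertner} J.~G\"artner. Higher Massey products in the cohomology of mild pro-\(p\)-groups. \emph{Journal of Algebra} 422 (2015), 788--820.
\bibitem{gildenhuys} D.~Gildenhuys. On pro-\(p\)-groups with a single defining relator. \emph{Inventiones Mathematicae} 5 (1968), 357--366.
\bibitem{gik} D.~Gildenhuys, S.~Ivanov, O.~Kharlampovich. On a family of one-relator pro-\(p\)-groups. \emph{Proceedings of the Royal Society of Edinburgh, Section A} 124 (1994), 1199--1207.
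\bibitem{jks} A.~Jaikin-Zapirain, M.~Kudlinska, P.~S\'anchez-Peralta. \emph{Thurston norm, polytopes and splitting complexity}. arXiv:2606.31774 (2026).
\bibitem{jantzen} J.~C.~Jantzen. Kohomologie von \(p\)-Lie-Algebren und nilpotente Elemente. \emph{Abhandlungen aus dem Mathematischen Seminar der Universit\"at Hamburg} 56 (1986), 191--219.
\bibitem{labute} J.~P.~Labute. Alg\`ebres de Lie et pro-\(p\)-groupes d\'efinis par une seule relation. \emph{Inventiones Mathematicae} 4 (1967), 142--158.
\bibitem{genesis} J.~P.~Labute. \emph{The Genesis of a Theorem}. arXiv:2406.08233 (2024).
\bibitem{lazard} M.~Lazard. Groupes analytiques \(p\)-adiques. \emph{Publications Math\'ematiques de l'IH\'ES} 26 (1965).
\bibitem{linton} M.~Linton. \emph{Residually rationally solvable one-relator groups}. Preprint (2024).
\bibitem{lyndon} R.~C.~Lyndon. Cohomology theory of groups with a single defining relation. \emph{Annals of Mathematics} (2) 52 (1950), 650--665.
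\bibitem{mikhovich} A.~Mikhovich. \emph{Adelic Asphericity and One-Relator Pro-\(p\) Groups}. arXiv:2610.26288 (2026).
\bibitem{neumann} A.~Neumann. Completed group algebras without zero divisors. \emph{Archiv der Mathematik} 51 (1988), 496--499.
\bibitem{romanovskii} N.~S.~Romanovskii. On pro-\(p\)-groups with a single defining relator. \emph{Israel Journal of Mathematics} 78 (1992), 65--73.
\bibitem{serre} J.-P.~Serre. Structure de certains pro-\(p\)-groupes. \emph{S\'eminaire Bourbaki}, 1962/63, expos\'e~252.
\bibitem{serrecd} J.-P.~Serre. Sur la dimension cohomologique des groupes profinis. \emph{Topology} 3 (1965), 413--420.
\bibitem{sfb} A.~Suslin, E.~M.~Friedlander, C.~P.~Bendel. Support varieties for infinitesimal group schemes. \emph{Journal of the American Mathematical Society} 10 (1997), 729--759.
\end{thebibliography}
\end{document}
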